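\documentclass[a4paper,article,leqno,10pt]{memoir}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem*{maintheorem}{Theorem}
\newtheorem*{maincorollary}{Corollary}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Stab}{Sp}
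\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\thick}{thick}
\newcommand{\D}{\mathscr{D}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\hL}{\widehat{\mathcal{L}}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\lmod}{\textup{-mod}}
\newcommand{\comod}{\textup{-comod}}
\newcommand{\tors}{\mathrm{tors}}

\title{Koszul duality for loop spaces of arbitrary stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let a flat, locally finitely presented group $G$ act on an algebraic space $X$ over any commutative ring. We give a Koszul dual description of the unbounded derived category of sheaves on the loop space of $X$ that are equivariant for the loop group of $G$. This category is always the right completion of a category of comodules. When $X/G$ is flat and finitely presented, comodules can be replaced by modules exactly when $X/G$ is a local complete intersection, and the duality with torsion modules holds exactly when $X/G$ is smooth. The same results hold for every algebraic stack. For smooth affine $X$ and affine $G$ over $\mathbb{C}$ we recover a theorem of Arkhipov and Ørsted.
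\end{abstract}

\chapter{Introduction}

Consider a smooth affine complex variety $X$ with an action of an affine algebraic group $G$. \citet{AO} proved that dg-modules over the algebra $\Omega_X$ of differential forms, equivariant for the derived group $(G,\Omega_G)$, are equivalent to $G$-equivariant torsion modules over
\[
A^!=\Sym_{\OO_X}\bigl(\fg\otimes\OO_X[-1]\to T_X[-2]\bigr).
\]
This is a regraded Koszul complex of the moment map, so their theorem relates equivariant sheaves on a loop space to a derived Hamiltonian reduction. In this paper we remove the hypotheses on $X$ and on the base, allow any flat, locally finitely presented group, and determine when each form of the resulting duality holds.

Much is known in characteristic zero. \citet{BZN} identify the formal loop space of a stack with its formal odd tangent bundle. For smooth QCA stacks, \citet{Chen} identifies graded ind-coherent sheaves on the latter with graded sheaves on the cotangent stack, extending \citet{MR}. He also treats loop rotation, which we do not consider. For singular separated schemes of finite type, \citet{His} states a duality between the \emph{bounded below} derived categories. We prove that duality over any ring for stacks with perfect cotangent complex (Proposition~\ref{plus}), but find that it fails for affine varieties which are not local complete intersections (Remark~\ref{hisremark}). Our main concern is the whole unbounded category, with no auxiliary grading.

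Let $Y$ be an algebraic stack over a commutative ring $k$. Outside characteristic zero there are two different loop spaces,
\[
LY=Y\times_{Y\times Y}Y
\qquad\text{and}\qquad
T[-1]Y=\Spec_Y\LSym(\bL_Y[1]).
\]
For a smooth scheme $X$ the second is $(X,\Omega_X)$. We write $\LL Y$ for either one, and $\hL Y$ for its completion along the constant loops $e\colon Y\to\LL Y$.

The method is descent along $e$. It produces a coalgebra $C_Y=e^*e_*\OO_Y$ with dual algebra $E_Y$, and the functor $e^*$ lifts to $C_Y$-comodules and to $E_Y$-modules. For $\LL=L$, the algebra $E_Y$ is the Hochschild cohomology of $Y$ over the two-sphere. Descent always holds for connective objects, and the unbounded category is recovered from these by \emph{right completion}, that is, by stabilizing them locally on $Y$. A module is called \emph{torsion} if, locally on $Y$, it lies in the localizing subcategory generated by $\OO_Y$. Our result is the following.

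\begin{maintheorem}
Let $Y$ be an algebraic stack over a commutative ring $k$, and let $\LL$ be either of the two loop spaces.
\begin{enumerate}[\upshape(i)]
\item The functor $e^*$ induces an equivalence $\QCoh(\hL Y)^{\le0}\cong C_Y\comod^{\le0}$, which identifies $\QCoh(\hL Y)$ with the right completion of $C_Y\comod$.
\item If $\bL_Y$ is perfect, it induces an equivalence $\QCoh(\hL Y)^{\le0}\cong E_Y\lmod^{\le0}$, which identifies $\QCoh(\hL Y)$ with the right completion of $E_Y\lmod$.
\item If $Y$ is smooth, it induces equivalences
\[
\QCoh(\hL Y)\cong C_Y\comod\cong E_Y\lmod_{\tors}.
\]
\item Suppose that $Y$ is of finite presentation. If $Y$ is not smooth, then $e^*$ kills a nonzero object, so neither functor in \textup{(iii)} is an equivalence. If $Y$ is flat and not a local complete intersection, then the functor in \textup{(ii)} is not fully faithful.
\item Suppose that $Y=X/G$, where $X$ is an algebraic space and $G$ is a flat, locally finitely presented group algebraic space. Then $\QCoh(\hL Y)\cong\QCoh(\LL X)^{\LL G}$. If $X$ and $G$ are smooth and $\LL=T[-1]$, then $E_Y\cong A^!$, and hence
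\[
\QCoh(X,\Omega_X)^{(G,\Omega_G)}\cong\bigl(A^!\lmod_{\tors}\bigr)^G .
\]
\end{enumerate}
\end{maintheorem}

In characteristic $p$ one cannot replace $E_Y$ by $A^!$ when $\LL=L$, even for a torus acting on a torus (Example~\ref{mup}). When $X$ is a point, the theorem takes the following form.

\begin{maincorollary}
Let $G$ be a flat, locally finitely presented group over any ring. The derived category of representations of $LG$ is $\QCoh(\widehat G/G)$, where $\widehat G$ is the completion at the identity. If $G$ is smooth, that of $(G,\Omega_G)$ is $\QCoh(\widehat\fg/G)\cong(\Sym(\fg[-1])\lmod)^G$.
\end{maincorollary}

\chapter{Homotopy limits and descent}

Categories are $\infty$-categories, and limits, tensor products and $\Hom$ are derived. A \emph{derived ring} is a simplicial commutative ring, and $\D(A)$ is the derived category of its modules. We write $\pi_i=H^{-i}$. An object is $n$-connective if $\pi_i=0$ for $i<n$, the superscript $\le0$ denotes connective objects, and $\tau_{\le n}$ is the Postnikov truncation. For a prestack $Z$, the categories $\QCoh(Z)$ and $\QCoh(Z)^{\le0}$ are the limits of $\D(A)$ and $\D(A)^{\le0}$ over all $\Spec A\to Z$. In a graded symmetric algebra such as $A^!$, odd elements square to zero.

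\section{Nilpotent thickenings}

A morphism of prestacks has \textbf{universal descent} if, after any base change, $\QCoh$ of the target is the totalization of $\QCoh$ over the \v{C}ech nerve. It suffices to test base changes to affine targets. The property holds for fppf covers, is stable under composition, and is fppf local on the target \citep[Lemma 3.1.2]{LZ}.

A map $A\to A'$ is \textbf{descendable} if $A$ lies in the thick tensor ideal of $\D(A)$ generated by $A'$. Such a map has universal descent \citep[Proposition 3.22]{Mathew}. The next lemma is close to descent results of \citet{HLP}.

\begin{lemma}\label{conn}
Let $A\to A'$ be a map of derived rings which on $\pi_0$ is surjective with nilpotent kernel. Put $A^m=A'\otimes_A\dots\otimes_AA'$, with $m+1$ factors. Then $\D(A)^{\le0}\cong\Tot\D(A^\bullet)^{\le0}$.
\end{lemma}

\begin{proof}
Suppose first that $A$ has finitely many nonzero homotopy groups. Filtering them by powers of the kernel presents $A$ as a finite extension of connective $A'$-modules. An $A'$-module $N$ is a retract of $A'\otimes_AN$, so $A\to A'$ is descendable. The same presentation shows that $M\in\D(A)$ is connective as soon as $A'\otimes_AM$ is. This proves the lemma for such $A$.

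For any derived ring $S$, the category $\D(S)^{\le0}$ is the limit over $j$ of its subcategories of $j$-truncated objects, and these depend only on $\tau_{\le j}S$. For an $A$-algebra $S$ it follows that
\[
\D(S)^{\le0}\cong\varprojlim_n\D(S\otimes_A\tau_{\le n}A)^{\le0}.
\]
Apply this to $S=A$ and $S=A^m$, and interchange the two limits.
\end{proof}

\section{Formal completions}

Let $B$ be a derived ring, $I=(x_1,\dots,x_r)$ an ideal of $\pi_0B$, and $K=B\otimes_{\mathbb Z[x_1,\dots,x_r]}\mathbb Z$ the Koszul complex. Let $\Spf B\subset\Spec B$ be the subfunctor on which $I$ is nilpotent. We use the following facts from \citet[Chapter 7]{SAG}. A module is $I$-torsion, or derived $I$-complete, if and only if its homotopy groups are. The torsion modules are compactly generated by $K$, and completion is an equivalence from torsion modules to complete modules.

For a presentable category $\mathscr C$, we write $\Stab(\mathscr C)$ for its stabilization. This construction is functorial for colimit-preserving functors.

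\begin{lemma}\label{formal}
\begin{enumerate}[\upshape(i)]
\item Let $B\to B'$ make $I$ nilpotent, and suppose that $K$ lies in the thick tensor ideal generated by $B'$. Then $\Spec B'\to\Spf B$ has universal descent.
\item Restriction identifies both the complete and the torsion $B$-modules with $\QCoh(\Spf B)$. Moreover, $\QCoh(\Spf B)\cong\Stab(\QCoh(\Spf B)^{\le0})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_n$ be the Koszul complex on $x_1^n,\dots,x_r^n$. Both $K_n$ and the fibre of $K_{n+1}\to K_n$ are finite extensions of copies of $K$. If $B\to A$ makes $I$ nilpotent, then the module $A$ is a retract of $A\otimes_BK_n$ for large $n$. Hence $A\to A\otimes_BB'$ is descendable, which proves (i).

Taking $B'=K$, we get $\QCoh(\Spf B)\cong\Tot\D(K^{\otimes_B(\bullet+1)})$. Since $K$ is a dualizable commutative algebra, this is the category of complete modules \citep[Theorem 2.30]{MNN}. A module and its completion have the same restriction, which gives the statement on torsion modules.

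If $M$ is complete and $K\otimes_BM$ is connective, then $M=\varprojlim K_n\otimes_BM$ is the limit of a tower with connective terms and connective fibres, so it is connective. Thus $\QCoh(\Spf B)^{\le0}$ consists of the connective complete modules. As completeness is detected on homotopy groups, the equivalence $\D(B)\cong\Stab(\D(B)^{\le0})$ restricts to complete modules.
\end{proof}

\chapter{Loop spaces of stacks}

\section{Charts}

We regard an algebraic stack $Y$ as a derived stack. Both functors $\LL$ preserve fibre products. The projection $p\colon\LL Y\to Y$ is representable, has the section $e$, and has cotangent complex $p^*\bL_Y[1]$. On classical truncations it is locally of finite type. If $Y$ is an algebraic space, then $p$ is affine and is an isomorphism on classical truncations. The \textbf{formal loop space} $\hL Y\subset\LL Y$ consists of the $A$-points whose restriction to $(\pi_0A)_{\mathrm{red}}$ factors through $e$.

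A \textbf{chart} is a smooth morphism $U=\Spec R\to Y$ such that the section $e$ of $\LL Y\times_YU$ lifts to an affine $\Spec B$ which is étale over $\LL Y\times_YU$. Such a lift exists étale locally on any $U$. Hence charts cover $Y$, and a smooth affine scheme over a chart is again a chart. Sheaves of categories on $Y$ are the limits of their values on charts, along smooth morphisms.

On a chart we have maps $R\to B\to R$. Choose generators $x_1,\dots,x_r$ of the $R$-algebra $\pi_0B$ which lie in the augmentation ideal $I$. They generate $I$, and étaleness gives
\[
\hL Y\times_YU=\Spf B.
\]
The letters $R,B,I,K$ keep this meaning from now on.

\section{The dual coalgebra and the dual algebra}\label{duals}

We shall use the following form of Quillen's convergence theorem.

\begin{lemma}\label{adic}
Let $A$ be an augmented derived algebra over an ordinary ring $R$, with $\pi_0A=R$. Then $A$ has a multiplicative descending filtration such that $F^nA$ is $n$-connective and $F^nA/F^{n+1}A\cong\LSym^n_R(\bL_{A/R}\otimes_AR)$.
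\end{lemma}

\begin{proof}
Choose a free simplicial model with no generators in degree zero, and filter it by the powers of the augmentation ideal. The connectivity statement is \citet[Theorem 6.12]{Quillen}.
\end{proof}

We call $\bL_{A/R}\otimes_AR$ the \emph{cotangent space} of $A$.

The morphism $e\colon Y\to\hL Y$ is affine. Its \v{C}ech nerve is the nerve of the group $Y\times_{\LL Y}Y$ over $Y$, which is $\operatorname{Map}(S^2,Y)$ when $\LL=L$. The functions on this group form the coalgebra $C_Y=e^*e_*\OO_Y$. Since $pe=\mathrm{id}$, the projection formula gives $e^*e_*\cong C_Y\otimes-$. We write $C_Y\comod$ for the totalization of $\QCoh$ over the nerve. By base change and the dual of \citet[Theorem 4.7.5.2]{HA}, it is comonadic over $\QCoh(Y)$ with comonad $C_Y\otimes-$. The same holds for the connective parts.

On a chart the coalgebra is $C=R\otimes_BR$, and Lemma~\ref{adic} gives
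\begin{equation}\label{grC}
F^nC/F^{n+1}C\cong\LSym^n(\bL_Y|_U[2]).
\end{equation}

The category $\QCoh(Y)$ acts on $\QCoh(\hL Y)$ through $p^*$. Let $E_Y$ be the endomorphism algebra of $e_*\OO_Y$, enriched in $\QCoh(Y)$. Its underlying object is the dual of $C_Y$. It acts on $e_*\OO_Y\otimes M$, and so on $p_*(e_*\OO_Y\otimes M)=e^*M$. This defines the \textbf{Koszul functor}
\[
\Phi\colon\QCoh(\hL Y)\longrightarrow E_Y\lmod .
\]
We only use $E_Y$ when $\bL_Y$ is pseudo-coherent. Then $C$ is pseudo-coherent by \eqref{grC}, so its dual commutes with flat base change. Therefore $E_Y$ and $\Phi$ are glued from their values on charts,
\[
E=\End_B(R)=\Hom_R(C,R),\qquad \Phi(M)=R\otimes_BM.
\]
The last formula does not distinguish between $M$, its completion, and its torsion part.

A module or comodule is \textbf{connective} if its underlying complex is. An $E_Y$-module is \textbf{torsion} if on each chart it lies in the localizing subcategory generated by $R=\Phi(B)$. The \textbf{right completions} of $C_Y\comod$ and $E_Y\lmod$ are the limits over charts of $\Stab(C\comod^{\le0})$ and $\Stab(E\lmod^{\le0})$.

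\chapter{Koszul duality}

We prove the duality in three steps, under successively stronger hypotheses. The first step is descent, and the second compares a coalgebra with its dual. The third uses the compact generators of \citet{Keller}, with a Koszul complex standing in for the non-compact module $R$. That device is the proxy-smallness of \citet{DGI}.

\section{Comodules}

\begin{proposition}\label{comodules}
For every $Y$, pullback is an equivalence $\QCoh(\hL Y)^{\le0}\cong C_Y\comod^{\le0}$, and $\QCoh(\hL Y)$ is the right completion of $C_Y\comod$.
\end{proposition}

\begin{proof}
The base change of $e$ along a point $\Spec A\to\Spf B$ is given by $A\to A\otimes_BR$. On $\pi_0$ this is surjective, and its kernel is generated by $I$, hence nilpotent. Apply Lemma~\ref{conn} and take the limit over $A$. This gives $\QCoh(\Spf B)^{\le0}\cong C\comod^{\le0}$. The limit over charts is the first claim. For the second, stabilize before taking that limit and use Lemma~\ref{formal}(ii).
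\end{proof}

\section{Modules}

In this section $\bL_Y$ is perfect. By \eqref{grC}, the complex $C_n=C/F^{n+1}C$ is then perfect over $R$. Since $F^{n+1}C$ is $(n+1)$-connective and $R$ is an ordinary ring, we have $E=\varinjlim C_n^\vee$. The same connectivity gives
\begin{align}
\Hom_R(E,V)&=\varprojlim C_n\otimes_RV=C\otimes_RV&&\text{for $V\in\D(R)^{\le0}$},\label{cofree}\\
\Hom_R(C,V)&=\varinjlim \Hom_R(C_n,V)=V\otimes_RE&&\text{for $V\in\D(R)^{\ge0}$}.\label{free}
\end{align}

\begin{proposition}\label{modules}
If $\bL_Y$ is perfect, then $\Phi$ is an equivalence $\QCoh(\hL Y)^{\le0}\cong E_Y\lmod^{\le0}$, and $\QCoh(\hL Y)$ is the right completion of $E_Y\lmod$.
\end{proposition}

\begin{proof}
As before, it suffices to prove the first claim on a chart. By \eqref{cofree}, the functor $\Hom_R(E,-)$ preserves connectivity, so it is right adjoint to the forgetful functor $E\lmod^{\le0}\to\D(R)^{\le0}$. The forgetful functor is conservative, and it creates the totalization of any cosimplicial object whose image is split. It is therefore comonadic. By Proposition~\ref{comodules}, so is $e^*\colon\QCoh(\Spf B)^{\le0}\to\D(R)^{\le0}$.

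The functor $\Phi$ commutes with these two functors. The induced map of comonads is the evaluation map $C\otimes_RV\to\Hom_R(E,V)$, which is invertible by \eqref{cofree}. Hence $\Phi$ is an equivalence, by the dual of \citet[Corollary 4.7.3.16]{HA}.
\end{proof}

There is a companion statement for the right adjoint $e^!$ of $e_*$. On a chart it lifts to the functor $\Psi=\Hom_B(R,-)$ from torsion $B$-modules to right $E$-modules. The left adjoint of $\Psi$ is $\Theta=-\otimes_ER$. A superscript $+$ denotes the objects which are cohomologically bounded below on each chart, where sheaves on $\Spf B$ are viewed as torsion modules.

\begin{proposition}\label{plus}
If $\bL_Y$ is perfect, then $\Psi$ is an equivalence $\QCoh(\hL Y)^+\cong E_Y^{\mathrm{op}}\lmod^+$.
\end{proposition}

\begin{proof}
The map $B\to R$ is surjective on $\pi_0$ with finitely generated kernel, and its cotangent complex $\bL_Y|_U[2]$ is perfect. So it is finitely presented, and $R$ is a pseudo-coherent $B$-module. On modules in degrees $\ge0$, the functor $\Psi$ thus commutes with filtered colimits and with flat base change. In particular we may work on a chart. The lowest cohomology group of a nonzero bounded below torsion module has a nonzero element killed by $I$, so $\Psi$ is conservative on these modules.

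It remains to show that, for a right $E$-module $N$ in degrees $\ge0$, the module $\Theta N$ lies in degrees $\ge0$ and the unit $N\to\Psi\Theta N$ is invertible. The skeleta of the bar resolution give $N=\varinjlim N_n$, with
\[
N_n/N_{n-1}=V_n\otimes_RE,\qquad V_n=N\otimes_R(\overline E[1])^{\otimes n},\qquad\overline E=(F^1C)^\vee .
\]
Here $\overline E$ is a filtered colimit of duals of $1$-connective perfect complexes, so $V_n$ lies in degrees $\ge0$. Hence so do $\Theta N_n$ and $\Theta N$. The unit is invertible on $V_n\otimes_RE$ by \eqref{free}, hence on $N_n$, and hence on the colimit $N$.
\end{proof}

\section{The smooth case}

\begin{lemma}\label{proxy}
If $Y$ is smooth, then $K$ lies in the thick subcategory $\thick_B(R)$ of $\D(B)$ generated by $R$.
\end{lemma}

\begin{proof}
We have $K=B\otimes_{R[x_1,\dots,x_r]}R$ and $\pi_0K=R$. As $Y$ is smooth, $\bL_{B/R}$ is perfect with Tor-amplitude in $[-1,0]$. The same then holds for $\bL_{B/R[x]}$ and for its base change $\bL_{K/R}$. The latter has $H^0=0$, so the cotangent space of $K$ is $N[1]$ for a finitely generated projective $R$-module $N$. Since $\LSym^n(N[1])=(\Lambda^nN)[n]$, Lemma~\ref{adic} gives $\pi_nK\cong\Lambda^nN$. The Postnikov filtration of $K$ is therefore finite, and its pieces lie in $\thick_B(R)$.
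\end{proof}

\begin{proposition}\label{smooth}
If $Y$ is smooth, then $e\colon Y\to\hL Y$ has universal descent, so that $\QCoh(\hL Y)\cong C_Y\comod$. Moreover, $\Phi$ is fully faithful with essential image $E_Y\lmod_\tors$.
\end{proposition}

\begin{proof}
Both claims can be checked on charts. The first follows from Lemmas~\ref{proxy} and~\ref{formal}(i).

For the second, view $\QCoh(\Spf B)$ as the category of torsion modules. For a perfect $B$-module $Q$, put $Q^\dagger=\Hom_B(Q,B)$, so that $\Phi(Q^\dagger)=\Hom_B(Q,R)$. The contravariant functor $\Hom_B(-,R)$ takes $R$ to $E$, and so embeds $\thick_B(R)$ fully faithfully into the perfect $E$-modules. By Lemma~\ref{proxy}, the functor $\Phi$ therefore takes the compact generator $K^\dagger\cong K[-r]$ to a compact object and preserves its endomorphism complex. As $\Phi$ preserves colimits, it is fully faithful, and its image is the localizing subcategory generated by $\Phi(K)$. This image contains $R=\Phi(B)$. Conversely, $\Phi(K)$ is finitely built from $\Phi(B)$.
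\end{proof}

\chapter{Singular stacks}

We now show that the hypotheses of the previous chapter cannot be weakened. Let $Y$ be of finite presentation over $k$, so in particular quasi-compact and quasi-separated. Fix a chart $f\colon U=\Spec R\to Y$ and a point $u\in U$ with residue field $\kappa$. The morphism $f$ and the induced morphism $y\colon\Spec\kappa\to Y$ are representable, quasi-compact and quasi-separated. Their direct images thus satisfy base change and have finite cohomological dimension.

Write $\LL U=\Spec P$ and $P_\kappa=P\otimes_R\kappa$. The morphism $\LL U\to\LL Y\times_YU$ factors through $\Spf B$. The resulting map $B\to P$ is reduction modulo $I$ on $\pi_0$, and
\begin{equation}\label{LPB}
\bL_{P/B}\cong P\otimes_R\Omega^1_{U/Y}[1].
\end{equation}
So it is a quasi-smooth closed immersion, and $P$ is locally a Koszul complex over $B$ \citep[Section 2.3]{KR}. In particular, $P$ is a perfect torsion $B$-module.

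\section{The kernel of restriction to constant loops}

Classes of degree two and their divided powers are the familiar source of unbounded Hochschild homology at a singular point; compare \citet{AVP}. We use them to build a sheaf which constant loops do not detect.

\begin{proposition}\label{nonsmooth}
If $Y$ is not smooth, then $e^*$ kills a nonzero object of $\QCoh(\hL Y)$.
\end{proposition}

\begin{proof}
Choose $u$ to be a point at which $U$ is not smooth. By the Jacobian criterion, $\pi_1(\bL_U\otimes\kappa)\ne0$. A nonzero map $\bL_U\otimes\kappa\to\kappa[1]$ defines a pointed morphism from the spectrum of $\kappa\oplus\kappa[1]=\LSym_\kappa(\kappa[1])$ to $U\otimes_k\kappa$. Passing to based loop spaces, in either sense, gives a map
\[
P_\kappa\longrightarrow S=\LSym_\kappa(\kappa[2])
\]
which is surjective on $\pi_2$ of the cotangent spaces. By Lemma~\ref{adic}, the group $\pi_2P_\kappa$ surjects onto $\pi_2$ of the cotangent space of $P_\kappa$, and for $S$ the corresponding map is bijective. So the generator $t\in\pi_2S$ lifts to $P_\kappa$. Since $S$ is free on $t$, it is a retract of $P_\kappa$.

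The ring $\pi_*S$ is the divided power algebra on $t$. Put $t_i=t$ if $\kappa$ has characteristic zero, and let $t_i$ be the $\ell^i$-th divided power of $t$ if it has characteristic $\ell>0$. All products $t_1\cdots t_n$ are nonzero. With $d_i>0$ the degree of $t_i$, the module
\[
M=\varinjlim\bigl(P_\kappa\xrightarrow{t_1}P_\kappa[-d_1]\xrightarrow{t_2}P_\kappa[-d_1-d_2]\to\cdots\bigr)
\]
is therefore nonzero, while $\kappa\otimes_{P_\kappa}M=0$.

The morphism $j\colon\Spec P_\kappa\to\hL Y$ is an affine morphism followed by a base change of $y$, so $j_*$ satisfies base change. The sheaf $j_*M$ is nonzero because its global sections are $M$. The sheaf $e^*j_*M$ is a direct image of $P'\otimes_{P_\kappa}M$, where $P'=P_\kappa\otimes_BR$. We have $\pi_0P'=\kappa$, and by \eqref{LPB} the cotangent space of $P'$ is $\Omega^1_{U/Y}\otimes\kappa[1]$. By Lemma~\ref{adic}, $\pi_*P'$ is finite-dimensional. Hence $P'\in\thick_{P_\kappa}(\kappa)$, and $P'\otimes_{P_\kappa}M=0$.
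\end{proof}

\section{Complete intersections}

Assume in addition that $Y$ is flat over $k$. By Noetherian approximation, $\bL_Y$ is then pseudo-coherent.

A Noetherian local ring $S$ with residue field $\kappa$ has a homotopy Lie algebra $\fh\subset\Ext^{>0}_S(\kappa,\kappa)$. Its bracket is the graded commutator, and its elements are primitive for the coproduct dual to the product of $\Tor^S(\kappa,\kappa)$; see \citet[Section 10]{Avr}. We need the following result of \citet[Theorem C]{AH}, in the form given by \citet[Section 2]{Briggs}.

\begin{theorem}\label{AHtheorem}
Suppose that for every $a\in\fh^2$ there is an $n$ with $[\fh^{>n},a]=0$. Then $S$ is a complete intersection.
\end{theorem}

The idea of verifying this condition by factoring a map through a perfect complex is due to \citet{Briggs} and \citet{BI}.

\begin{lemma}\label{criterion}
Suppose that every $R$-linear map $P\to\kappa[2]$ factors through a perfect complex. Then $U$ is a local complete intersection over $k$ at $u$.
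\end{lemma}

\begin{proof}
The hypothesis passes to $R\otimes_k\kappa$ with its induced rational point. By flatness, the conclusion can be checked there. So we may assume that $k=\kappa$. Let $\fh$ be the homotopy Lie algebra at $u$, and put $H=R\otimes_{R\otimes R}R$. Then
\begin{equation}\label{adjoint}
\Ext_R(H,k)=\Ext_{R\otimes R}(R,\Hom_k(k,k))=\Ext_R(k,k).
\end{equation}

We claim that composition with $z\in\fh$ on the left-hand side becomes $[z,-]$ on the right-hand side. Since $z$ is primitive, its restriction to $R\otimes R$ is $z\otimes1+1\otimes z$. The two summands act through the two arguments of $\Hom_k(k,k)$. So $z$ acts by $a\mapsto za+(-1)^{|z||a|}az'$, for some $z'$ depending only on $z$. The class $a=1$ corresponds to $H\to R\to k$, and $z$ kills it because $\Ext_R^{>0}(R,k)=0$. Thus $z'=-z$, as claimed.

Next, every $a\in\fh^2$, viewed through \eqref{adjoint} as a map $H\to k[2]$, factors through $P$. For $\LL=L$ we have $P=H$. For $\LL=T[-1]$, filter $H$ as in Lemma~\ref{adic}. The image of $\pi_2(F^2H\otimes_Rk)$ in $\pi_2(H\otimes_Rk)=\Tor_2^R(k,k)$ is spanned by products of classes of degree one, and the primitive element $a$ vanishes on these. So $a$ factors through $H/F^2H\cong R\oplus\bL_U[1]$, which is a direct summand of $P$.

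By hypothesis, $a$ now factors through a perfect complex $N$. All the classes $[z,a]$ then lie in the image of the finite-dimensional space $\Ext_R(N,k)$. They vanish when $z$ has large degree, and Theorem~\ref{AHtheorem} applies.
\end{proof}

\begin{proposition}\label{nonlci}
Let $Y$ be flat and of finite presentation. Each of the following conditions implies that $Y$ is a local complete intersection.
\begin{enumerate}[\upshape(i)]
\item The functor $\Phi$ is fully faithful on $\QCoh(\hL Y)^{\le0}$.
\item The stack $Y$ is an affine scheme, and $\Psi$ is fully faithful on $\QCoh(\hL Y)^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
We verify the hypothesis of Lemma~\ref{criterion} at an arbitrary point $u$.

(i) The complex $V=y_*\kappa$ is bounded above, so a shift of $p^*V$ is connective. Hence $\Phi$ preserves the complex $\Hom(\OO,p^*V)$. By base change and adjunction along $f$, this says that
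\[
\Hom_B\bigl(Q,(B\otimes_R\kappa)^\wedge_I\bigr)\longrightarrow\Hom_E(\Phi Q,R\otimes_R\kappa)
\]
is invertible for $Q=B$. It is then invertible for every perfect $Q$. Take $Q=P^\dagger$. This module is torsion, so the completion may be omitted, and the left-hand side is $P_\kappa$.

Write $\Phi(P^\dagger)$ as a filtered colimit of perfect $E$-modules $Q_\alpha$. The complexes $N_\alpha=\Hom_E(Q_\alpha,R)$ are perfect over $R$, and there are compatible $R$-linear maps
\[
P=\Hom_B(P^\dagger,B)\longrightarrow\Hom_E(\Phi(P^\dagger),R)\longrightarrow N_\alpha .
\]
As $\Phi$ is $R$-linear, the isomorphism above is the induced map $P_\kappa\to\varprojlim N_\alpha\otimes_R\kappa$. Cofiltered limits of finite-dimensional vector spaces are exact, and $\pi_2P_\kappa$ is finite-dimensional by Lemma~\ref{adic}. So $\pi_2P_\kappa$ injects into $\pi_2(N_\alpha\otimes_R\kappa)$ for some $\alpha$. Dually, every map $P\to\kappa[2]$ factors through $N_\alpha$.

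(ii) Take $U=Y$ and $B=P$, and let $M=\tau_{\le2}P$. By full faithfulness and adjunction, the cone of $\Theta\Psi M\to M$ has no nonzero maps to bounded below modules. Mapping it to its own truncations shows that it vanishes. Writing $\Psi M$ as a filtered colimit of perfect $E$-modules, we express $M=\Theta\Psi M$ as a filtered colimit of objects of $\thick_B(R)$. These are perfect over $R$, and the $B$-linear map $P\to M$ factors through one of them. Finally, every $R$-linear map $P\to\kappa[2]$ factors through $M$.
\end{proof}

\begin{remark}\label{hisremark}
In \citet[Theorem 1.3]{His}, the functor $\Psi$ is asserted to be an equivalence of bounded below derived categories for all separated schemes of finite type in characteristic zero. By Proposition~\ref{nonlci}(ii), that assertion needs a complete intersection hypothesis. The difficulty is that the termwise dual of an infinite free resolution of $\bL_U$ need not be K-flat. If it is K-flat, then $\Hom_R(\bL_U,R)\otimes_R\kappa\cong\Hom_R(\bL_U,\kappa)$, so every map $\bL_U\to\kappa[1]$ factors through a perfect complex. The proof of Lemma~\ref{criterion} then shows that $U$ is a local complete intersection.
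\end{remark}

\chapter{Equivariant sheaves and Hamiltonian reduction}

\section{Quotient stacks}

Let a flat, locally finitely presented group algebraic space $G$ act on an algebraic space $X$, and let $Y=X/G$ be the quotient stack. Following \citet{AO}, define
\[
\QCoh(\LL X)^{\LL G}=\Tot\QCoh\bigl((\LL G)^\bullet\times\LL X\bigr).
\]

\begin{proposition}\label{quotient}
Pullback is an equivalence $\QCoh(\hL Y)\cong\QCoh(\LL X)^{\LL G}$.
\end{proposition}

\begin{proof}
The stack $BG$ is smooth, even when $G$ is not, because it has the fppf cover $\Spec k\to BG$. By Proposition~\ref{smooth}, the composition $\Spec k\to BG\to\hL BG$ has universal descent. Now $X=Y\times_{BG}\Spec k$, the functor $\LL$ preserves fibre products, and $\LL X=\hL X$ maps to $\hL Y$. So the base change of this composition to $\hL Y$ is $\LL X\to\hL Y$. Its \v{C}ech nerve is $\LL(G^\bullet\times X)$.
\end{proof}

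\section{The moment map}

\begin{proposition}\label{moment}
Let $X$ and $G$ be smooth, and let $\LL=T[-1]$. Then $E_Y\cong A^!$ as algebras in $\QCoh(Y)$. A module is torsion if and only if local sections of $T_X$ act locally nilpotently on its cohomology.
\end{proposition}

\begin{proof}
Regard $V=\Omega^1_X$ and $W=\fg^*\otimes\OO_X$ as vector bundles on $Y$. Then $\bL_Y[1]$ is the cone of the map $\varphi\colon V\to W$ dual to the infinitesimal action. Hence $\LSym(\bL_Y[1])=\Sym W\otimes_{\Sym V}\OO$. The Koszul resolution represents this algebra by
\[
\mathcal B=\Sym W\otimes\Lambda V',\qquad dv'=\varphi(v).
\]
Here and below, a prime denotes a copy in degree $-1$, and a double prime a copy in degree $-2$. With $\Gamma$ the divided power algebra, put
\[
\mathcal K=\mathcal B\otimes\Lambda W'\otimes\Gamma V'',\qquad dw'=w,\qquad dv''=v'-\varphi(v)'.
\]
After replacing the generators $v'$ by $v'-\varphi(v)'$, this is the tensor product of the Koszul complexes $\Sym W\otimes\Lambda W'$ and $\Lambda V'\otimes\Gamma V''$. Both resolve $\OO$ over any base. So $\mathcal K$ is a locally semifree resolution of $\OO$ over $\mathcal B$, and $\End_{\mathcal B}(\mathcal K)$ computes $E_Y$.

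For $a\in W^*$, let $\iota_a$ be the $\mathcal B$-linear derivation of $\mathcal K$ with $w'\mapsto-a(w)$ and $v''\mapsto0$. For $\xi\in V^*$, let $\iota_\xi$ be the one with $w'\mapsto0$ and $v''\mapsto\xi(v)$. Both are taken compatible with divided powers. They have degrees $1$ and $2$, they commute in the graded sense, and $\iota_a^2=0$. Evaluating on generators gives $[d,\iota_a]=\iota_{\varphi^*a}$ and $[d,\iota_\xi]=0$. We obtain a map of dg-algebras $A^!\to\End_{\mathcal B}(\mathcal K)$. Its composition with the quasi-isomorphism
\[
\End_{\mathcal B}(\mathcal K)\longrightarrow\Hom_{\mathcal B}(\mathcal K,\OO)=(\Lambda W'\otimes\Gamma V'')^\vee
\]
is an isomorphism, since $\Sym^nV^*$ is dual to $\Gamma^nV$. This proves the first claim.

The unit $\OO\to\mathcal K$ is an $A^!$-linear quasi-isomorphism, so $\Phi(\OO)$ is the augmentation module. By Proposition~\ref{smooth}, being torsion can be checked on any covering family of charts. We use affine schemes étale over $X$ on which $T_X$ has a basis $\xi_1,\dots,\xi_d$. The modules on whose cohomology the $\xi_i$ act locally nilpotently form the localizing subcategory generated by the Koszul complex $A^!/(\xi_1,\dots,\xi_d)=\Sym(\fg\otimes\OO[-1])$. This subcategory contains $\OO$, and its generator is finitely built from $\OO$.
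\end{proof}

\begin{proof}[Proof of the main theorem]
Parts (i), (ii) and (iii) are Propositions~\ref{comodules}, \ref{modules} and~\ref{smooth}. Part (iv) follows from Propositions~\ref{nonsmooth} and~\ref{nonlci}. Part (v) follows from Propositions~\ref{quotient} and~\ref{moment}, together with (iii). For the corollary, note that $LBG=G/G$ and, for smooth $G$, that $T[-1]BG=\fg/G$. In the latter case $T_X=0$, so every $A^!$-module is torsion.
\end{proof}

\begin{remark}
The torsion condition is imposed before taking $G$-equivariant objects, and this is how the notation $\langle\OO_X\rangle$ of \citet{AO} should be read. The single equivariant object $\OO_X$ does not generate in general, as one sees when $X$ is a point and $G$ is a nontrivial finite group over $\mathbb C$.
\end{remark}

\begin{example}\label{mup}
Let $k$ be a field of characteristic $p$, and let $G=\mathbb G_m$ act on $X=\mathbb G_m$ by $g\cdot x=g^px$. Then $Y=B\mu_p$, and $LY=\mu_p\times B\mu_p$ equals its own completion. So $\QCoh(LX)^{LG}$ is a product of $p$ copies of $\D(k[s]/s^p)$, and the degree zero endomorphisms of its identity functor form a finite-dimensional space.

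On the other hand, $\varphi=0$. Hence $(A^!\lmod_\tors)^G$ is a product of $p$ copies of the category of $s$-torsion modules over $k[s]\otimes\Lambda(v')$. The powers of $s$ are linearly independent endomorphisms of its identity functor. The two categories are therefore not equivalent over $k$, so $A^!$ cannot take the place of $E_Y$ for the loop space $L$.
\end{example}

\end{document}
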